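# A positivity proof that the Burnside Tambara functor is a domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakaoka proved that, for every finite group $G$, the zero ideal of the Burnside Tambara functor is prime. The known proofs depend on a formula for the fixed points of the norm of an arbitrary virtual set. We give a short proof from the axioms that needs no such formula. Restricting to a smallest orbit makes every equivariant section of a virtual set positive. After one use of the distributive law, the only norm left to evaluate is the norm of $1$.

## 1. Introduction

Let $G$ be a finite group and $\Omega$ its Burnside Tambara functor. Nakaoka's paper [N] develops the ideal theory of Tambara functors and culminates in the following analogue of the fact that $\mathbb Z$ is a domain.

**Theorem** (Nakaoka [N, Theorem 4.40]). *The zero ideal of $\Omega$ is prime. That is, $\Omega\neq0$, and the product of two nonzero ideals of $\Omega$ is nonzero.*

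The Burnside ring of a nontrivial group has zero divisors, so the theorem depends on the norms.

### Earlier proofs

The proofs I know all rest on the identity

$$
\big|(N_H^G c)^G\big|=|c^H|\qquad\text{for every virtual $H$-set } c, \tag{$\star$}
$$

where fixed-point counts are extended linearly. For actual $H$-sets this is immediate. The norm $N_H^G$ is not additive, however, and the work lies in passing to virtual sets.

* **Nakaoka** proves $(\star)$ as [N, Proposition 4.37]. He expands the norm of a sum over the $G$-set of subsets of $G/H$, splits that set into three parts, and deduces that the left side of $(\star)$ is additive (Lemma 4.39). He then evaluates it on a basis (Lemma 4.38). A further lemma (4.41) supplies a restriction for which the right side is nonzero.

* **Calle and Ginnett** [CG, Theorem 3.8] construct a family of prime ideals that includes $(0)$. Theirs is the shortest argument I know in print. It imports two results: Burnside's theorem that marks (fixed-point counts) determine a virtual set, and the formula for the marks of a norm [Y, p. 39], which contains $(\star)$. On virtual sets, that formula rests on Dress's theory of polynomial maps [D].

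* **Calle, Chan, Mehrle, Quigley, Spitz and Van Niel** [C+] show that this family consists of all the primes of $\Omega$. They verify that the marks define a morphism to a "ghost" Tambara functor, a statement that again contains $(\star)$, and apply a going-up theorem from [CM+].

### What is new

The proof below removes $(\star)$ from the argument. It uses no formula for the norm of a sum, no polynomial maps, no table of marks, and no result of [N].

The plan of restricting, taking a norm and counting fixed points is Nakaoka's. Choosing a smallest orbit is the classical device behind Burnside's theorem [B]. Earlier proofs retain from that choice only that some integer is nonzero, and then need $(\star)$ to carry the integer through the norm.

The new step is to retain the stronger fact that *the negative part has no equivariant section at all*. Negative terms then never reach the fixed points of the norm, so there is no cancellation to control. We never need to evaluate even the norm of $-1$.

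Section 2 recalls the definitions, and Section 3 is the entire proof. Section 4 contains remarks that the proof does not use.

## 2. Definitions

All $G$-sets are finite, and $*$ is the one-point $G$-set.

The ring $\Omega(X)$ is the Grothendieck ring of $G$-sets over $X$, under disjoint union and fibre product. Its elements are differences $[A]-[B]$, its unit is $[X]$, and $\Omega(X\sqcup Y)=\Omega(X)\times\Omega(Y)$. Counting fixed points gives a ring homomorphism

$$
\rho\colon\Omega(*)\to\mathbb Z,\qquad \rho[C]=|C^G|.
$$

A $G$-map $f\colon X\to Y$ induces three maps:

* the restriction $f^*\colon\Omega(Y)\to\Omega(X)$, given by pullback;
* the transfer $f_+\colon\Omega(X)\to\Omega(Y)$, given by composition with $f$;
* the norm $f_\bullet\colon\Omega(X)\to\Omega(Y)$.

We write $T_X$ and $N_X$ for the transfer and norm along $X\to *$.

For a $G$-map $p\colon S\to X$, let $\Gamma(S)$ be the set of all sections of $p$, equivariant or not, with the action $(g\sigma)(x)=g\sigma(g^{-1}x)$. Its fixed points are the equivariant sections. By definition, $N_X[S]=[\Gamma(S)]$. In particular, $N_X(0)=0$ when $X\ne\emptyset$.

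The statement of the theorem presupposes that $\Omega$ is a Tambara functor [T]. We use two of the axioms.

**(A1)** Norms preserve $1$ and commute with base change. That is, for a pullback square with $f\circ j=i\circ f'$, we have $i^*f_\bullet=f'_\bullet\, j^*$.

**(A2)** *Distributive law.* Given $p\colon S\to X$, put $\Gamma=\Gamma(S)$. Let $e\colon\Gamma\times X\to S$ be evaluation and $\pi\colon\Gamma\times X\to\Gamma$ the projection. Then

$$
N_X\,p_+=T_\Gamma\,\pi_\bullet\,e^* .
$$

An *ideal* $I$ is a family of ideals $I(X)\subseteq\Omega(X)$, closed under restrictions and transfers, with $f_\bullet I(X)\subseteq f_\bullet(0)+I(Y)$ for all $f\colon X\to Y$. Thus $N_X I(X)\subseteq I(*)$ whenever $X\neq\emptyset$.

The *product* $IJ$ consists of the elements $f_+(xy)$, where $f\colon X\to Y$, $x\in I(X)$ and $y\in J(X)$. Nakaoka's definition of primality tests only products of principal ideals. We treat all ideals.

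## 3. The proof

**Lemma.** *If $I$ is a nonzero ideal of $\Omega$, then $\rho(x)>0$ for some $x\in I(*)$.*

*Proof.* **Step 1: restrict to a smallest orbit.** Take $0\ne a\in I(X)$ and write $a=[A_0]-[B_0]$. After cancelling, no orbit of $A_0$ is isomorphic over $X$ to an orbit of $B_0$. Let $O$ be an orbit of $A_0\sqcup B_0$ of least cardinality. Replacing $a$ by $-a$ if necessary, assume $O\subseteq A_0$.

There is no $G$-map $O\to B_0$ over $X$. Such a map would send $O$ onto an orbit of $B_0$, and would do so bijectively because $|O|$ is minimal.

Let $A$ and $B$ be the pullbacks of $A_0$ and $B_0$ along $O\to X$. Then $[A]-[B]\in I(O)$, and

$$
A\to O\text{ has an equivariant section, while }B\to O\text{ has none.}\tag{1}
$$

**Step 2: take the norm.** Let $p\colon S=A\sqcup B\to O$ be the structure map, and put

$$
u=(1,-1)\in\Omega(A)\times\Omega(B)=\Omega(S).
$$

Then $p_+u=[A]-[B]$, so $x=N_O(p_+u)$ lies in $I(*)$. By (A2), with $\Gamma=\Gamma(S)$,

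$$
x=T_\Gamma(v),\qquad\text{where } v=\pi_\bullet e^*u\in\Omega(\Gamma).
$$

Let $F=\Gamma^G$ be the set of equivariant sections of $p$. The image of each such section is a single orbit. So by (1), $F$ is nonempty and $e(F\times O)\subseteq A$. Hence $e^*u$ restricts to $1$ on $F\times O=\pi^{-1}(F)$. By (A1), $v$ restricts to $1$ on $F$. Therefore

$$
x=[F]+T_{\Gamma\setminus F}\big(v|_{\Gamma\setminus F}\big).
$$

The last term is a difference of $G$-sets that map to $\Gamma\setminus F$. These have no fixed points, because $\Gamma\setminus F$ has none. Thus $\rho(x)=|F|>0$. ∎

*Proof of the Theorem.* We have $\Omega\ne0$ because $\rho(1)=1$. Given nonzero ideals $I$ and $J$, choose $x\in I(*)$ and $y\in J(*)$ as in the Lemma. Then $xy\in(IJ)(*)$ and $\rho(xy)=\rho(x)\rho(y)>0$. Hence $IJ\neq0$. ∎

## 4. Remarks

### 4.1. For kernels, Step 2 is one line

Ideals are often introduced as kernels of morphisms of Tambara functors, as in [CM+]. Suppose $I=\ker\varphi$. Then $\varphi[A]=\varphi[B]$, and applying $N_O$ gives

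$$
[\Gamma(A)]-[\Gamma(B)]\in I(*).
$$

By (1), the first set has a fixed point and the second has none, which proves the Lemma. This version takes norms only of actual $G$-sets.

The two definitions of an ideal agree [N, Propositions 2.6 and 2.10], but the proof of that uses the formula for the norm of a sum. Section 3 works directly with Nakaoka's definition, so that it does not depend on this equivalence.

### 4.2. The Lemma is equivalent to the Theorem

By Burnside's theorem, the marks embed $\Omega(*)$ with finite index in a product of copies of $\mathbb Z$, one for each conjugacy class of subgroups. So there is an element $\varepsilon\ne0$ whose marks at all proper subgroups vanish. It restricts to zero on proper subgroups, and $x\varepsilon=\rho(x)\varepsilon$ for all $x\in\Omega(*)$.

Hence $J(G/G)=\mathbb Z\varepsilon$ and $J(G/H)=0$ for $H<G$ define a nonzero ideal $J$. For any ideal $I$, we have $IJ\neq0$ exactly when $\rho(I(*))\neq0$. Any proof of the Theorem therefore establishes the Lemma.

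### 4.3. The distributive law cannot be dropped

The values of the norms on actual sets, together with all the axioms except the distributive law, do not imply the Theorem.

Let $G=C_4$ and $H=C_2$. Record elements by their marks, with subgroups in increasing order. Then

$$
\begin{aligned}
\Omega(G/1)&=\mathbb Z,\\
\Omega(G/H)&=\{(r,s): r\equiv s \bmod 2\},\\
\Omega(G/G)&=\{(r,s,t): r\equiv s \bmod 4,\ \ s\equiv t \bmod 2\}.
\end{aligned}
$$

Restrictions delete final coordinates, and conjugations act trivially. The transfers are $r\mapsto(2r,0)$ and $(r,s)\mapsto(2r,2s,0)$. The norms are $r\mapsto(r^2,r)$ and $(r,s)\mapsto(r^2,s^2,s)$.

Replace the second norm by

$$
N'(r,s)=\begin{cases}(r^2,s^2,s),& r\ne0,\\ (0,s^2,0),& r=0.\end{cases}
$$

This takes values in $\Omega(G/G)$, since $r=0$ forces $s$ to be even. It is multiplicative and preserves $1$.

The map $N'$ agrees with the usual norm on actual sets and on the elements $(r^2,r)$, because in both cases a vanishing first coordinate forces the element to be zero. In particular, transitivity of norms still holds. The double coset formula also still holds, since restriction to a proper subgroup deletes the altered coordinate.

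For this modified structure, the following are ideals:

| | $G/1$ | $G/H$ | $G/G$ |
|---|---|---|---|
| $I$ | $0$ | $\mathbb Z\,(0,2)$ | $\mathbb Z\,(0,4,0)$ |
| $J$ | $0$ | $0$ | $\mathbb Z\,(0,0,2)$ |

Both are nonzero, and $IJ=0$. So a proof must use some further information about norms of virtual sets. Earlier proofs use $(\star)$, and Section 3 uses a single instance of the axiom (A2).
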